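\documentclass[pre,amsmath,amssymb,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{A provably perfect thermal diode in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a one-dimensional classical lattice with nearest-neighbor
interactions and size-independent parameters can become a perfect thermal
diode in the thermodynamic limit. The forward heat current stays bounded away
from zero while the reverse current decays exponentially with the system size,
even at an arbitrarily small temperature bias. The mechanism is the unbinding
transition of a single anharmonic bond, which enters the current through a
formula that is exact far from equilibrium. Earlier evidence that rectification
can grow with size in such lattices was numerical.
\end{abstract}

\maketitle

A thermal diode conducts heat better in one direction than in the other. This
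effect, thermal rectification (TR), underlies the proposals for thermal
circuits~\cite{Review}, and its microscopic origin has been sought in lattice
models since the work of Terraneo {\it et al.}~\cite{Terraneo,LWC}. Its strength
is measured by exchanging two baths of temperatures $T_+>T_-$ and comparing the
magnitudes $j_f$ and $j_r$ of the forward and reverse currents through
\begin{equation}
f=\frac{|j_f-j_r|}{j_f+j_r}.
\end{equation}
A perfect diode has $f=1$.

A basic difficulty is that $f$ usually decreases with the number $N$ of
sites~\cite{Hu}. In classical models the decay has been stopped by long-range
interactions~\cite{LR1,LR2}, by grading a gas of colliding
particles~\cite{Graded}, and by a ballistic spacer~\cite{Spacer}; the last two
give a size-independent $f<1$. You, Xiong, and Wang~\cite{YXW} went further.
Their simulations of a graded rotor lattice with nearest-neighbor interactions
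show $f$ increasing with $N$, up to about $0.3$ at $N\sim10^4$. They argued that
the forward conductivity will diverge while the reverse one saturates. The
argument relies on a transition temperature which, as they note, may not mark a
true phase transition, and the limit of $f$ was not established.

Values of $f$ near unity are known in other settings. There is numerical and
analytical evidence for a perfect spin diode, with diffusive forward transport,
in segmented quantum chains~\cite{XXZ1}. The rectification of heat in these
chains improves over the accessible sizes~\cite{XXZ2}, and a quantum Ising model
whose interaction connects the two ends can rectify perfectly~\cite{Ising}.
Short classical chains joined by a nonlinear bond approach $f=1$ as the
temperature is lowered, with rare collisions carrying the heat in both
directions~\cite{Defaveri}. We know of no classical nearest-neighbor lattice for
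which $f\to1$ as $N\to\infty$ has been proved.

In this work we give such a lattice and the proof. We determine the size
dependence of both currents, up to constant factors, for every pair of bath
temperatures. In the best regime the forward conductivity grows as $N$, the
fastest rate possible, while the reverse conductivity and $1-f$ vanish
exponentially. At the bath temperatures $0.25$ and $0.05$ used in
Ref.~\cite{YXW}, an explicit example has $f>0.99999$ at $N=400$. All results are
analytical and hold at finite bias and finite coupling.

Our lattice has a left and a right arm, each of $n\ge2$ rotors, so that $N=2n$.
The rotors are numbered from the junction outward. Their angles
$\theta^\alpha_i$ ($\alpha=L,R$) range over the real line, and the far ends are
clamped, $\theta^\alpha_{n+1}=0$. The Hamiltonian is
\begin{align}
H={}&\sum_{\alpha}\frac{m_\alpha}{2}\sum_{i=1}^n
\left[(\dot\theta^\alpha_i)^2+(\theta^\alpha_i-\lambda\theta^\alpha_{i+1})^2\right]
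\nonumber\\
&+V(\theta^L_1-\theta^R_1).\label{H}
\end{align}
We take $m_L>m_R$, write $w_\alpha=1/m_\alpha$, and use units in which
$w_L+w_R=1$ and $k_B=1$. The parameter $\lambda\ge1$ is a gear ratio. For
$\lambda=1$ the arms are ordinary harmonic chains. For $\lambda>1$ each is the
linearized rotor chain of Kane and Lubensky~\cite{KL,Vishnu}, with its soft edge
mode at the junction. In the variables $\lambda^{i-1}\theta_i$ it becomes an
ordinary chain with geometrically graded inertia and stiffness.

The junction potential $V$ is smooth, even, and increasing to infinity with
$|x|$, with $V(0)=0$ and $V''(0)>0$. We also assume that $V'$ and $V''$ are
bounded and that $V'$ is square integrable. The main example is
\begin{equation}
V(x)=\frac A2\ln\left(1+\frac{x^2}{a^2}\right).\label{log}
\end{equation}
No parameter depends on $N$.

The outermost rotor of each arm is coupled to a Langevin bath of temperature
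$T_\alpha$ and damping rate $\gamma>0$. Let $J$ be the $n\times n$ matrix with
$\theta\cdot J\theta=\sum_i(\theta_i-\lambda\theta_{i+1})^2$, let $e_i$ be the
unit vectors, and put
$\mathcal D\theta=\ddot\theta+J\theta+\gamma\dot\theta_ne_n$. With
$x=\theta_1^L-\theta_1^R$ and $F=V'(x)$, the equations of motion are
\begin{align}
\mathcal D\theta^L&=-w_LFe_1+\sqrt{2\gamma w_LT_L}\,\xi_Le_n,\nonumber\\
\mathcal D\theta^R&=+w_RFe_1+\sqrt{2\gamma w_RT_R}\,\xi_Re_n,\label{eom}
\end{align}
where $\xi_L$ and $\xi_R$ are independent unit white noises. The heat current is
the mean power delivered to the right arm, $j=\langle F\dot\theta^R_1\rangle$,
and the conductivity is $\kappa=Nj/(T_L-T_R)$. A bath injects the mean power
$\gamma[T_\alpha-m_\alpha\langle(\dot\theta^\alpha_n)^2\rangle]\le\gamma T_\alpha$,
so $\kappa$ cannot grow faster than $N$.

We begin by reducing this problem to the equilibrium state of a single arm.
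Define
\begin{gather}
T=w_LT_L+w_RT_R,\label{T}\\
q=\theta^L-\theta^R,\qquad y=\theta^R+\frac{w_RT_R}{T}\,q.
\end{gather}
Grosberg and Joanny~\cite{GJ} used such a temperature and such coordinates for
two overdamped particles. They apply to the whole lattice because the two arms
are proportional to each other, much as proportional leads simplify the current
through a quantum dot~\cite{MW}. Equations~(\ref{eom}) become
\begin{align}
\mathcal Dq&=-V'(q_1)e_1+\sqrt{2\gamma T}\,\xi e_n,\label{q}\\
\mathcal Dy&=\mu V'(q_1)e_1+\sqrt{2\gamma T'}\,\xi'e_n,\label{y}
\end{align}
with $\mu=w_Lw_R(T_L-T_R)/T$ and $T'=w_Lw_RT_LT_R/T$. The unit white noises
$\xi$ and $\xi'$ are independent, since their covariance is proportional to
$(w_RT_R)(w_LT_L)-(w_LT_L)(w_RT_R)=0$.

Equation~(\ref{q}) is closed and contains only one bath. With $p=\dot q$, it
preserves the Gibbs distribution proportional to $\exp[-(p^2/2+U)/T]$, where
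$U=q\cdot Jq/2+V(q_1)$. It has no other stationary distribution. To see this we
use the standard result that a diffusion has at most one if it satisfies
H\"ormander's bracket condition and can reach every open set from every point in
a fixed time~\cite{Hormander,DZ}. Successive brackets with the drift generate the
directions $p_n,q_n,p_{n-1},\dots,q_1$, so the first condition holds. The $i$th
equation determines $q_{i+1}$ from $q_1,\dots,q_i$ and $\ddot q_i$. Hence the
state corresponds one to one to $q_1$ and its first $2n-1$ time derivatives, and
any smooth path $q_1(t)$ is produced by a suitable control in place of $\xi$.
This gives the second condition.

The linear equation $\mathcal Du=0$ is exponentially stable. Indeed, $J$ is
positive definite, and an undamped mode would be an eigenvector of $J$ vanishing
at site $n$, which the tridiagonal form excludes. Equation~(\ref{y}) therefore
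forgets its initial condition, and the full lattice has a unique stationary
state. In this state $y=\mu u+y^0$, where $y^0$ is the response to $\xi'$ and
$u$ is the stationary solution of
\begin{equation}
\mathcal Du=Fe_1.\label{u}
\end{equation}
Now $\langle F\dot y^0_1\rangle=0$ by independence, and $\langle Fp_1\rangle=0$
in the Gibbs state. Thus $j=\mu\langle F\dot u_1\rangle$. The energy balance of
Eq.~(\ref{u}) reads
$\langle F\dot u_1\rangle=\gamma\langle\dot u_n^2\rangle$, and we obtain the
exact formula
\begin{gather}
j=w_Lw_R(T_L-T_R)K_n(T),\label{j}\\
K_n(T)=\frac{\langle F\dot u_1\rangle}{T}
=\frac1T\int\Phi_n(\omega)\,S(d\omega).\label{K}
\end{gather}
Here $S$ is the equilibrium spectrum of the junction force at temperature $T$,
defined by $\langle F(t)F(0)\rangle=\int e^{i\omega t}S(d\omega)$. The weight is
$\Phi_n=\gamma\omega^2|\hat u_n|^2$, where $\hat ue^{i\omega t}$ is the response
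of an arm to the force $e^{i\omega t}e_1$. Exchanging the baths changes $|j|$
only by changing $T$.

Next we locate the transition. The bond variables $r_i=q_i-\lambda q_{i+1}$
satisfy $x=q_1=\sum_i\lambda^{i-1}r_i$. For $V=0$ they would be independent
Gaussians of variance $T$. Hence $x$ has the probability density
\begin{gather}
\frac1{Z_n(T)}\exp\left[-\frac1T\left(V(x)+\frac{x^2}{2C_n}\right)\right],
\label{rho}\\
C_n=1+\lambda^2+\dots+\lambda^{2(n-1)},\nonumber
\end{gather}
with a normalization $Z_n\le\sqrt{2\pi TC_n}$. The compliance $C_n$ of the arm
diverges with $n$, and $Z_n$ increases to $Z_\infty=\int e^{-V/T}dx$. The
junction remains bound if $Z_\infty$ is finite and unbinds otherwise. For the
potential~(\ref{log}), rescaling $x$ by $\sqrt{C_n}$ gives
\begin{equation}
Z_n(T)\asymp
\begin{cases}
1,&T<A,\\
\ln C_n,&T=A,\\
C_n^{(1-A/T)/2},&T>A.
\end{cases}\label{Z}
\end{equation}
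The symbol $\asymp$ means that the ratio of the two sides lies between positive
constants independent of $n$. This is the familiar threshold of a logarithmic
potential~\cite{KB}. It provides a sharp transition temperature $T^{tr}=A$,
which emerges only as $N\to\infty$.

Our main estimate is that this static quantity controls the conductance. {\it
For all $T>0$, $\gamma>0$, and $V$ as above, there are positive constants $b_1$
and $b_2$ such that, for all $n\ge2$,}
\begin{equation}
\frac{b_1}{Z_n(T)}\le K_n(T)\le
\begin{cases}
b_2/Z_n(T),&\lambda>1,\\
b_2/\sqrt{Z_n(T)},&\lambda=1.
\end{cases}\label{main}
\end{equation}
To prove it we first bound $\Phi_n$, then derive the upper bounds, and finally
the lower bound. All constants below are independent of $n$.

The matrix $J$ has the diagonal $(1,1+\lambda^2,\dots,1+\lambda^2)$ and
off-diagonal entries $-\lambda$. Put $s=\omega^2$ and
$c=(1+\lambda^2-s)/(2\lambda)$, so that the phonon band is $|c|\le1$. As is usual
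for harmonic chains~\cite{CL}, we introduce the leading principal minors of
$J-s$, written as $\lambda^kP_k$. They obey $P_{k+1}=2cP_k-P_{k-1}$ with $P_0=1$
and $P_{-1}=\lambda$. Cramer's rule gives
\begin{equation}
\Phi_n=\frac{\gamma s}{\lambda^2P_n^2+\gamma^2sP_{n-1}^2},\label{Phi}
\end{equation}
and the recursion has the invariant
\begin{equation}
P_k^2-2cP_kP_{k-1}+P_{k-1}^2=s.\label{inv}
\end{equation}
Completing the square shows that $(1-c^2)P_k^2\le s$. Therefore
\begin{equation}
\Phi_n\ge\frac{\gamma(1-c^2)}{\lambda^2+\gamma^2s}\qquad(|c|<1).\label{low}
\end{equation}
In the other direction, let $c_0=(1+\lambda^2)/(2\lambda)$. For $c\ge-1$ we have
$|c|\le c_0$, and Eq.~(\ref{inv}) gives $s\le(1+c_0)(P_n^2+P_{n-1}^2)$. For
$c<-1$ the recursion makes $|P_k|$ increase from $P_0=1$, so
$\Phi_n\le1/\gamma$. Thus, for any $s_1>0$ and all $s\ge s_1$,
\begin{equation}
\Phi_n\le M=\max\left\{\frac1\gamma,\;
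\frac{\gamma(1+c_0)}{\min(\lambda^2,\gamma^2s_1)}\right\}.\label{M}
\end{equation}

For the upper bounds we need two inequalities,
\begin{equation}
\langle F^2\rangle\le\frac1{Z_n}\int V'(x)^2dx,\qquad
\langle\dot u_1^2\rangle\le4T.\label{two}
\end{equation}
The first follows from Eq.~(\ref{rho}). For the second, note that $\eta=q+u$ is
the stationary solution of Eq.~(\ref{q}) with $V=0$. Both $\dot\eta_1$ and
$\dot q_1$ then have variance $T$, and $\dot u_1$ is their difference. The
Cauchy--Schwarz inequality applied to Eq.~(\ref{K}) now gives
$K_n\le2\sqrt{\langle F^2\rangle/T}$, which is the claim for $\lambda=1$.

For $\lambda>1$ choose $s_1=(\lambda^{1/2}-1)(\lambda^{3/2}-1)$, so that
$2c\ge\lambda^{1/2}+\lambda^{-1/2}$ for $s\le s_1$. The response satisfies
$\hat u_{n-1}=(2c+i\gamma\omega/\lambda)\hat u_n$, and
$\hat u_{k-1}=2c\hat u_k-\hat u_{k+1}$ for $1<k<n$. Induction from the far end
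gives $|\hat u_{k-1}|\ge\lambda^{1/2}|\hat u_k|$, and hence
$|\hat u_n|^2\le\lambda^{1-n}|\hat u_1|^2$. The frequencies with $s\le s_1$ thus
contribute at most $\gamma\lambda^{1-n}\langle\dot u_1^2\rangle$ to the integral
in Eq.~(\ref{K}). Using Eq.~(\ref{M}) for the remaining frequencies, we find
\begin{equation}
K_n\le\frac{M}{TZ_n}\int V'(x)^2dx+4\gamma\lambda^{1-n}.\label{up}
\end{equation}
Since $Z_n\le\mathrm{const}\times\lambda^n$, this is the claim for $\lambda>1$.

The lower bound requires showing that the force has spectral weight of order
$1/Z_n$ inside the band. Choose a smooth, even, nonzero function
$\hat\psi(\omega)$, with values in $[0,1]$ and support in $|c|\le1/2$. It is the
Fourier transform of a real integrable function $\psi(t)$. Set
$X=\int\psi(t)F(t)\,dt$. Then $\langle X^2\rangle=\int\hat\psi^2dS$, and
Eq.~(\ref{low}) yields
\begin{equation}
K_n\ge\mathrm{const}\times\langle X^2\rangle.\label{X}
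\end{equation}
We will find one deterministic motion with $X>0$ and show that the thermal
motion stays close to it with probability at least $\mathrm{const}/Z_n$.

Consider the semi-infinite arm without a bath,
$\ddot q^*=-J_\infty q^*-V'(q_1^*)e_1$, in the space of square-summable
sequences. Let it start from rest at $q^*=\delta e_1$. Energy conservation gives
$V(q_1^*)\le\delta^2/2+V(\delta)$, so $q^*_1(t)=O(\delta)$ uniformly in $t$. As
$\delta\to0$ at fixed $t$, $q^*/\delta$ tends to the linearized solution
$\cos(t\sqrt{J'})e_1$, where $J'=J_\infty+V''(0)e_1e_1^{\mathsf T}$. By dominated
convergence, the value $X^*$ of $X$ along this motion satisfies
\begin{equation}
\lim_{\delta\to0}X^*/\delta=V''(0)\;e_1\cdot\hat\psi(\sqrt{J'})\,e_1>0.
\end{equation}
The limit is positive for two reasons. The spectrum of $J'$ contains the whole
band, because $J'$ differs from a constant tridiagonal matrix in a single entry.
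Moreover, the vectors $(J')^ke_1$ span a dense subspace, so the spectral measure
of $e_1$ has the whole spectrum as its support. Fix $\delta\in(0,1]$ with
$X^*>0$. Since $\psi$ is integrable and $V'$ and $V''$ are bounded, there are
$\tau,\epsilon>0$ such that $X\ge X^*/2$ for every path with
$|q_1(t)-q_1^*(t)|\le\epsilon$ on $|t|\le\tau$.

To compare the two motions, take $\rho=1/(2\lambda)$ and define
\begin{equation}
d(t)^2=\sum_{i<n}\rho^i\left[(q_i-q_i^*)^2+(p_i-\dot q_i^*)^2\right].
\end{equation}
For $i<n$, $q_i$ and $q_i^*$ obey the same noiseless equation, with Lipschitz
nearest-neighbor forces. Hence
$|\dot d|\le\mathrm{const}\times(d+\rho^{n/2}|q_n-q_n^*|)$. By Gr\"onwall's
inequality in both time directions, there is an $\epsilon'>0$ such that
$X\ge X^*/2$ whenever
\begin{equation}
d(0)\le\epsilon',\qquad
\rho^{n/2}\int_{-\tau}^{\tau}|q_n-q_n^*|\,dt\le\epsilon'.\label{events}
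\end{equation}

The second condition rarely fails. Given $x$, the variable $q_n=r_n$ is Gaussian
with mean $\lambda^{n-1}x/C_n$ and variance at most $T$. Integration by parts in
Eq.~(\ref{rho}) gives $\langle xV'\rangle+\langle x^2\rangle/C_n=T$, so
$\langle x^2\rangle\le TC_n$ and $\langle q_n^2\rangle\le2T$. Also, $q_n^*$ is
bounded on $|t|\le\tau$ uniformly in $n$. By Chebyshev's inequality the failure
probability is $O(\rho^n)$. This is $o(1/Z_n)$, because
$Z_n\le\sqrt{2\pi Tn}\,\lambda^n$.

For the first condition we use the structure of the Gibbs state. The $p_i$ are
independent Gaussians of variance $T$, and the $q_i$ form a Markov chain in $i$.
The density of $q_1$ is at least $\mathrm{const}/Z_n$ on $[-2,2]$. Given $q_i$,
the next variable is Gaussian with mean $\lambda q_i/g_i$ and variance $T/g_i$,
where $g_i=\lambda^2+1/C_{n-i}$ lies in $[\lambda^2,\lambda^2+1]$. Choose $k$ so
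large that $\sum_{i>k}\rho^i(4+iT)\le\epsilon'^2/4$, and put
$h=\min(1,\epsilon'/2)$. For $n>k$, the $2k$ variables $q_i,p_i$ with $i\le k$
all lie within $h$ of their starred initial values with probability at least
$\mathrm{const}/Z_n$. On this event they contribute at most $\epsilon'^2/2$ to
$d(0)^2$. Conditioned on it, the mean of $q_i^2+p_i^2$ is at most $4+iT$ for
$i>k$. By Markov's inequality, the remaining terms of $d(0)^2$ then sum to at
most $\epsilon'^2/2$ with conditional probability at least $1/2$.

Both conditions~(\ref{events}) therefore hold with probability at least
$\mathrm{const}/Z_n$ once $n$ is large, and Eq.~(\ref{X}) gives the lower bound.
For the finitely many remaining $n$ it suffices that $K_n>0$. This holds because
$\Phi_n>0$ for $\omega\ne0$ and
$\int\omega^2dS=T\langle V''^2\rangle>0$. The proof of Eq.~(\ref{main}) is
complete.

We can now read off the rectification. Call the bias forward when the heavier
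left arm touches the hot bath. The forward and reverse values of the
temperature~(\ref{T}) are
\begin{equation}
T_f=w_LT_++w_RT_-,\qquad T_r=w_LT_-+w_RT_+,
\end{equation}
so $T_r-T_f=(w_R-w_L)(T_+-T_-)>0$. The junction thus feels a higher temperature
under reverse bias. Shifts of this kind have been invoked to explain
rectification in simulations~\cite{Defaveri,Shift}; here the shift is exact.
For $\lambda>1$, Eqs.~(\ref{j}) and~(\ref{main}) give
\begin{equation}
j_f\asymp\frac1{Z_n(T_f)},\qquad j_r\asymp\frac1{Z_n(T_r)}.\label{both}
\end{equation}
It follows that {\it $f\to1$ as $N\to\infty$ if and only if
$\int e^{-V/T_r}dx=\infty$.} Indeed, if the integral is finite, both currents
stay between positive constants. If it is infinite, any bounded interval of $x$
has vanishing probability at temperature $T_r$. Since $V\to\infty$, we then have
\begin{equation}
\frac{Z_n(T_f)}{Z_n(T_r)}\le
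\left\langle e^{-(1/T_f-1/T_r)V(x)}\right\rangle_{T_r}\longrightarrow0.
\end{equation}

For the potential~(\ref{log}) with $\lambda>1$, Eq.~(\ref{Z}) distinguishes
three working regimes. If $T_f<T_r<A$, conduction is ballistic in both
directions and $f$ stays away from unity. The best case is $T_f<A<T_r$, where
the junction is bound under forward bias and unbound under reverse bias. Then
\begin{equation}
\kappa_f\asymp N,\qquad
1-f\asymp\frac{\kappa_r}{N}\asymp\lambda^{-(1-A/T_r)N/2}.\label{best}
\end{equation}
The lattice is a ballistic conductor in one direction and an insulator in the
other. If $A<T_f<T_r$, both currents vanish, but at different rates, and
\begin{equation}
1-f\asymp\lambda^{-A(1/T_f-1/T_r)N/2}.
\end{equation}
On the boundaries between the regimes, $1-f\asymp1/N$ for $T_r=A$, while
$1-f\asymp N\lambda^{-(1-A/T_r)N/2}$ for $T_f=A$.

The gear ratio is needed only for the exponential rate. With ordinary harmonic
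arms ($\lambda=1$) and $T_f<A<T_r$, Eq.~(\ref{main}) still gives
\begin{equation}
\kappa_f\asymp N,\qquad 1-f=O\big(N^{-(1-A/T_r)/4}\big).
\end{equation}
Two uniform harmonic chains joined by one logarithmic bond are therefore already
a perfect diode in the thermodynamic limit.

As a concrete example, take the bath parameters $T_+=0.25$, $T_-=0.05$, and
$\gamma=1$ of Ref.~\cite{YXW}. Let $\lambda^2=2$, $w_L=0.1$, $A=0.14$, $a=2$,
and $N=400$. Then $T_f=0.07$, $T_r=0.23$, and $C_n=2^{200}-1$. In the band we
have $s(2+s)<46$, so Eq.~(\ref{low}) implies $\Phi_n\ge s[8-(s-3)^2]/368$. This
also holds outside the band, where the right side is not positive. Hence
\begin{equation}
368\,TK_n\ge8\langle\dot F^2\rangle-\langle(\dddot F+3\dot F)^2\rangle.
\end{equation}
Write $V_k$ for the $k$th derivative of $V$, and $G=\partial U/\partial q_1$.
Equation~(\ref{q}) gives $\dot F=V_2p_1$ and
\begin{equation}
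\dddot F+3\dot F=V_4p_1^3+[V_2(2-V_2)-3V_3G]p_1+\sqrt2\,V_2p_2.
\end{equation}
For a function $g(x)$, integration by parts gives
$\langle gG\rangle=T\langle g'\rangle$ and
$\langle gG^2\rangle=T\langle g(1+V_2)\rangle+T^2\langle g''\rangle$. Averaging
over the momenta and using these identities, we obtain
\begin{align}
368\,K_n\ge\big\langle&V_2^2(2+4V_2-V_2^2)\nonumber\\
&+TV_3^2(3-21V_2)-15T^2V_4^2\big\rangle.\label{explicit}
\end{align}

Since $V'=A\,\mathrm{Re}\,(x+ia)^{-1}$, we have $|V_k|\le(k-1)!\,A/a^k$. In
particular $|V_2|\le0.035$, so the first term in Eq.~(\ref{explicit}) is at
least $1.85\,V_2^2$ and the second is nonnegative. At $T=T_f$ the third is
smaller than $2.03\times10^{-4}$ in magnitude. At this temperature $e^{-V/T}$ is
a Lorentzian, for which $\langle V_2^2\rangle=(7/32)(A/a^2)^2$. The Gaussian
factor in Eq.~(\ref{rho}) lowers this value by less than $10^{-60}$, so
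$\langle V_2^2\rangle>2.67\times10^{-4}$. Hence $K_n(T_f)>7\times10^{-7}$.

For the reverse bias we use Eq.~(\ref{up}), with $M<16$ and
$\int V'^2dx=\pi A^2/(2a)<0.0154$. On $|x|\le\ell=2^{99}$, the Gaussian factor
exceeds $1/2$ and $e^{-V/T_r}\ge\ell^{-14/23}$. Thus
$Z_n(T_r)>\ell^{9/23}>4\times10^{11}$ and $K_n(T_r)<3\times10^{-12}$. Together
the two bounds give
\begin{equation}
f>1-10^{-5}\qquad(N=400).
\end{equation}
The constants have not been optimized. The guaranteed forward conductance is
small, but the same lower bound holds for every larger $N$.

Finally, a large bias is not required. For $T_\pm=A\pm\Delta T$ with any
$0<\Delta T<A$, we have $T_f<A<T_r$, and Eq.~(\ref{best}) applies. This realizes
the possibility, raised in Ref.~\cite{YXW}, of strong TR at a small bias around
the transition temperature. The baths need not even straddle that temperature:
for $\lambda>1$, every pair $T_+>T_-\ge A$ gives $f\to1$. With the more slowly
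growing potential $V=A\ln[1+\ln(1+x^2)]$, the integral $\int e^{-V/T}dx$ diverges
at all temperatures. A single lattice then has $f\to1$ for {\it all}
$T_+>T_->0$, although its forward current also vanishes in the limit.

In summary, nearest-neighbor interactions suffice for perfect TR in the
thermodynamic limit, with a ballistic forward current and an exponentially small
reverse current. The length of the lattice plays an active role: it makes the
arms compliant and so sharpens the unbinding of the junction into a true
transition. Our proof uses harmonic, mutually proportional arms and a
nonperiodic junction potential. It therefore does not decide the limit of $f$ in
the cosine lattice of Ref.~\cite{YXW}. It also concerns stationary states only.
Under reverse bias the junction angle spreads over a range of order
$\sqrt{C_n}$, and we expect the time needed to reach that state to grow rapidly
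with $N$. It would be interesting to estimate this time, and to learn whether
the effect survives anharmonic or nonproportional arms.

\begin{thebibliography}{99}
\bibitem{Review} N. Li, J. Ren, L. Wang, G. Zhang, P. H\"anggi, and B. Li,
Rev. Mod. Phys. {\bf 84}, 1045 (2012).
\bibitem{Terraneo} M. Terraneo, M. Peyrard, and G. Casati, Phys. Rev. Lett.
{\bf 88}, 094302 (2002).
\bibitem{LWC} B. Li, L. Wang, and G. Casati, Phys. Rev. Lett. {\bf 93}, 184301
(2004).
\bibitem{Hu} B. Hu, L. Yang, and Y. Zhang, Phys. Rev. Lett. {\bf 97}, 124302
(2006).
\bibitem{LR1} E. Pereira and R. R. \'Avila, Phys. Rev. E {\bf 88}, 032139 (2013).
\bibitem{LR2} S. Chen, E. Pereira, and G. Casati, EPL {\bf 111}, 30004 (2015).
\bibitem{Graded} J. Wang, E. Pereira, and G. Casati, Phys. Rev. E {\bf 86},
010101(R) (2012).
\bibitem{Spacer} S. Chen, D. Donadio, G. Benenti, and G. Casati, Phys. Rev. E
{\bf 97}, 030101(R) (2018).
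\bibitem{YXW} S. You, D. Xiong, and J. Wang, {\it Thermal rectification in the
thermodynamic limit}, arXiv:1909.03599.
\bibitem{XXZ1} V. Balachandran, G. Benenti, E. Pereira, G. Casati, and
D. Poletti, Phys. Rev. Lett. {\bf 120}, 200603 (2018).
\bibitem{XXZ2} V. Balachandran, G. Benenti, E. Pereira, G. Casati, and
D. Poletti, {\it Heat current rectification in segmented XXZ chains},
arXiv:1809.01917.
\bibitem{Ising} E. Pereira, {\it Perfect thermal rectification in a many-body
quantum Ising model}, arXiv:1902.11255.
\bibitem{Defaveri} L. Defaveri, A. A. A. Almeida, and C. Anteneodo,
{\it Approaching the perfect diode limit through a nonlinear interface},
arXiv:2209.05610.
\bibitem{KL} C. L. Kane and T. C. Lubensky, Nat. Phys. {\bf 10}, 39 (2014).
\bibitem{Vishnu} For heat conduction in this chain, see T. R. Vishnu and D. Roy,
arXiv:2511.14560.
\bibitem{GJ} A. Y. Grosberg and J.-F. Joanny, Phys. Rev. E {\bf 92}, 032118
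(2015).
\bibitem{MW} Y. Meir and N. S. Wingreen, Phys. Rev. Lett. {\bf 68}, 2512 (1992).
\bibitem{Hormander} L. H\"ormander, Acta Math. {\bf 119}, 147 (1967).
\bibitem{DZ} G. Da Prato and J. Zabczyk, {\it Ergodicity for Infinite
Dimensional Systems} (Cambridge University Press, Cambridge, 1996), Chap.~4.
The bracket condition gives the strong Feller property. Together with
irreducibility, this gives uniqueness by the theorems of Khas'minskii and Doob.
\bibitem{KB} See, e.g., D. A. Kessler and E. Barkai, Phys. Rev. Lett. {\bf 105},
120602 (2010).
\bibitem{CL} A. Casher and J. L. Lebowitz, J. Math. Phys. {\bf 12}, 1701 (1971).
\bibitem{Shift} {\it Thermal rectifier based on asymmetric interaction of
molecular chain with thermostats}, arXiv:1907.08835.
\end{thebibliography}
\end{document}
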